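# Meridional surfaces for (1,1)-knots and paths of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eudave-Muñoz and Ramírez-Losada determined the $(1,1)$-knots that have an essential meridional surface. We give a short proof of their theorem. One construction, based on a path of curves in the twice-punctured torus, replaces their six types of pieces, and one inequality at each vertex replaces their conditions. In $S^1\times S^2$ the statement needs two corrections, which we supply.

## 1. Introduction

The incompressible surfaces in a knot exterior can be listed for some families of knots. The model is the work of Hatcher and Thurston on 2-bridge knots [HT]. Among tunnel number one knots in $S^3$, none has an essential planar meridional surface [GR], those with an essential torus are classified [MS], and closed incompressible surfaces of every higher genus occur [E1].

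Let $K$ be a knot in a closed 3-manifold $M$. We regard a meridional surface as a closed surface $S\subset M$ transverse to $K$, and call the points where a surface meets $K$ its *punctures*. The surface may be disconnected or have no punctures. A *compression* for $S$ is a disk $\Delta$ with $\Delta\cap S=\partial\Delta$ and at most one puncture, such that $\partial\Delta$ bounds no disk in $S$ with at most as many punctures as $\Delta$. Having no compression is the same as being incompressible and meridionally incompressible. A sphere is *trivial* if it bounds a ball that meets $K$ in nothing or in an unknotted arc. We call $S$ *essential* if it has no compression and no trivial component.

Let $M$ be $S^3$, $S^1\times S^2$ or a lens space. Then $K$ is a *$(1,1)$-knot* if some Heegaard torus cuts it into two trivial arcs. The closed essential surfaces for these knots were found by Eudave-Muñoz [E2], and the general case by Eudave-Muñoz and Ramírez-Losada [ER]. The latter construct surfaces from six types of pieces, show that they are essential, and show that there are no others.

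We reprove both halves of this theorem. In Section 2 we attach surfaces to paths of curves, and prove them essential by counting the corners of a compression. In Section 3 we show that an essential surface with the fewest horizontal pieces comes from a path. Section 4 translates the result into the language of [ER]. In $S^3$ and in lens spaces it is their theorem. In $S^1\times S^2$ one family of spheres is missing from their list (3.9), and one of their conditions is not necessary (4.3). References to [ER] are to its arXiv version.

Several ideas are borrowed. Coding surfaces by edge paths follows [HT], and the count of corners is the standard one for branched surfaces [FO]. Saito [Sa] studied $(1,1)$-knots through curves in the twice-punctured torus. Pushing down a lowest maximum, and finding a compression between consecutive saddles, come from [E2] and [ER]. The separating case of Lemma 2.5 does the job of Lemma 3.1 of [E1]. The diagrams of 3.9 also appear, for another purpose, in [LN]. No result of these papers is used.

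Throughout, manifolds and surfaces are orientable. A curve on a punctured surface is *trivial* if it bounds an unpunctured disk, *peripheral* if it bounds a once-punctured disk, and *essential* otherwise.

## 2. Construction of the standard surfaces

**2.1 Coordinates.** Write $M=V_0\cup(T\times I)\cup V_1$, with $V_0$ on top, so that $K\cap V_j$ is a trivial arc in the solid torus $V_j$ and $K\cap(T\times I)=\{p,q\}\times I$. Put $\Sigma=T-\{p,q\}$. Fix a meridian disk of $V_j$ missing $K$, with boundary $\mu_j\subset\Sigma$. A *meridian disk of $V_j$* will mean a parallel copy of this one. Any two nonseparating curves $\mu_0,\mu_1$ define a $(1,1)$-knot in this way.

An essential curve $y\subset\Sigma$ is either nonseparating or bounds a disk containing $p$ and $q$. Let $\Sigma_y$ be the twice-punctured annulus $T-y$ in the first case, and the one-holed torus outside the disk in the second. We write $\iota$ for geometric intersection number in $\Sigma$.

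If $y$ is nonseparating, regard $\Sigma_y$ as a four-punctured sphere. Two essential curves $c,c'$ in it define two rational tangles, whose union is a 2-bridge link $L$ of determinant $d=\iota(c,c')/2$. The number $d$ is odd if exactly one of $c,c'$ separates $T$, and even if both do. We use the following classical facts [Sc], [BZ].

- The link $L$ is never composite. It is split only if $d=0$, the trivial knot only if $d=1$, and the Hopf link only if $d=2$.
- The curve defining a rational tangle is the only essential curve on its boundary that bounds a disk missing the strands.

**2.2 The surfaces.** A *path* is a sequence $\mu_0=y_0,y_1,\dots,y_k=\mu_1$ of essential curves in $\Sigma$, in which consecutive curves are disjoint and not parallel. It is *admissible* if for $0<i<k$ the neighbors $c=y_{i-1}$ and $c'=y_{i+1}$ satisfy:

- **(A1)** $\iota(c,c')\ge2$, if $y_i$ is separating;
- **(A2)** $\iota(c,c')>2e$, if $y_i$ is nonseparating, where $e\in\{0,1,2\}$ counts the separating curves among $c,c'$.

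A *wall* is a vertical annulus $y\times[t,t']$ with $y\subset\Sigma$. A *terrace* is a connected subsurface of a level torus. A surface in $T\times I$ is *terraced* if it is a union of walls and of terraces at distinct heights. From each boundary curve of a terrace a wall goes either up or down.

Given a path, choose levels $T_0,\dots,T_k$ from top to bottom, and an integer $m\ge1$, even if some $y_i$ is separating. Our surface meets $T_i$ in $m$ parallel copies of $y_i$ if $y_i$ is nonseparating, and in $m/2$ copies otherwise. Between $T_{i-1}$ and $T_i$ it is a *flight* of one of two kinds.

1. If $y_{i-1}$ and $y_i$ are nonseparating, they cut $T$ into two once-punctured annuli. The flight has $m$ terraces, each a copy of either annulus, chosen freely.
2. If one of them is separating, it and two copies of the other bound an unpunctured pair of pants. The flight has $m/2$ terraces, all copies of this pair of pants.

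In each terrace the copies of $y_{i-1}$ go up and the copies of $y_i$ go down. Cap off with $m$ meridian disks of $V_0$ and $m$ of $V_1$. If the path is admissible, we call the resulting surface $S$ *standard*.

**2.3 Topological type.** Let $\sigma$ be the number of separating vertices and $h$ the number of flights of the first kind. If $\sigma=0$, the components of $S$ are nonseparating spheres with $k$ punctures. If $\sigma>0$, then $m$ is even and $S$ is two-sided. A component containing $2r$ meridian disks of $V_0$ has Euler characteristic $2r(2-\sigma)$ and $2rh$ punctures. It is a sphere only if $\sigma=1$, and then (A1) forces $M$ to be a lens space.

For $m=2$ and $\sigma>0$ we get a connected surface of genus $\sigma-1$ with $2h$ punctures. Choosing the curves one after another, we can realize every $h\ge0$ with every positive genus in each $M$, and with genus $0$ in each lens space.

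**2.4 Blocks.** If $k\le1$, or if $k=2$ and $y_1$ is separating, then $S$ consists of nontrivial spheres with at most one puncture, so it is essential. Exclude these cases. Cut $M$ along $S$, and then along the union $\mathcal F$ of the following horizontal surfaces.

- In $T_i$, for $0<i<k$, take the unpunctured annuli between consecutive curves of $S$. If $y_i$ is separating, take also the twice-punctured disk $D$ inside these curves. Omit the level $T_1$ if $y_1$ is separating, and likewise $T_{k-1}$.
- If a flight of the first kind, other than the first or last flight, uses only one of its two annuli, take a copy of the other at the height of one of its terraces. Call it a *patch*.

The resulting pieces are the *blocks*. Between parallel sheets of $S$ lie *product blocks* $Y\times I$, with $\partial Y\times I\subset\mathcal F$. The cores of these annuli are the *cusp curves* of the block.

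There is one more block $X_i$ for each $0<i<k$. It is $\Sigma_{y_i}\times I$, with $c=y_{i-1}$ drawn on the top and $c'=y_{i+1}$ on the bottom, and it is completed at the top as follows.

- If $i=1$, a 2-handle is attached along $c$. If $i=2$ and $c$ is separating, a ball with an unknotted arc is attached along the disk bounded by $c$. In these two cases we call $c$ *filled*.
- An unfilled separating $c$ bounds a disk $D$ of $\mathcal F$.
- An unfilled nonseparating $c$ is the core of an annulus of $\mathcal F$ or a boundary curve of a patch. We call it a *cusp curve* of $X_i$.

The same applies to $c'$ at the bottom. Each boundary curve of a patch is a cusp curve for exactly one of the two adjacent blocks. The *cusps* of a curve on the boundary of a block are its crossings with cusp curves, together with the arcs in which it meets disks $D$.

If $y_1$ or $y_{k-1}$ is nonseparating, the walls through that level bound once-punctured disks in $S$. Call these walls *short*. From the description above we read off the following, for every block $X$:

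> (†) No curve of $\partial\mathcal F$ is trivial in $\partial X$. One that lies on a short wall is peripheral in $\partial X$ or parallel to a cusp curve. One that does not is neither peripheral nor parallel in $\partial X-K$ to a curve on a short wall.

We also read off the separating spheres with two punctures, for which $\sigma=h=1$. All components of $S$ are then parallel. On one side they bound a punctured lens space, and on the other a ball with an arc knotted as $L$, where $d\ge3$. Together with 2.3, this shows that no standard surface has a trivial component.

**Lemma 2.5.** *Let $X$ be a block of a standard surface.*

*(a) Let $\Delta$ be a properly embedded disk in $X$ whose punctures and cusps number at most one in total. Then $\partial\Delta$ bounds a disk in $\partial X$ with as many punctures as $\Delta$.*

*(b) If a curve $z$ without cusps and a cusp curve cobound an annulus in $X-K$, then they are parallel in $\partial X-K$.*

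*Proof.* Each block embeds in $S^3$, and each of its boundary components has an even number of punctures. So no closed surface in $X$ meets $K$ an odd number of times, and in (a) it is enough to show that $\partial\Delta$ is not essential. We may assume that $\partial\Delta$ misses each disk $D$ or meets it in one arc separating its punctures.

In a product block the number of cusps is even. So the curves in question can be moved into $Y\times\partial I$, and both statements follow because homotopic simple curves in $Y-K$ are isotopic.

Suppose $X=X_i$ with $y_i$ separating, so that $X$ misses $K$. If one of $c,c'$ is filled, then $X$ is a solid torus around which the other winds at least twice, and both statements are clear. Otherwise $X$ is a handlebody with $H_1(X)=H_1(T)$, in which $c,c'$ are primitive classes of determinant at least $2$.

A nonseparating $\Delta$ would give an epimorphism $\varphi:H_1(X)\to\mathbb Z$ with $|\varphi(c)|+|\varphi(c')|\le1$. An essential separating $\Delta$ would miss $c\cup c'$ and split $H_1(X)$ as $\mathbb Z\oplus\mathbb Z$, with each of $c,c'$ in a summand. Either way the determinant would be at most $1$. For (b), a curve in the four-holed sphere $\partial X-(c\cup c')$ that is not parallel to its boundary has class $0$ or $\pm c\pm c'$, which is neither $\pm c$ nor $\pm c'$.

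Now let $y_i$ be nonseparating. Before filling, $X$ is a solid torus with two vertical strands. After filling both curves, $X-K$ is the exterior of $L$, and $d>e$ by (A2). Up to symmetry there are four cases.

*Case 1: $c$ is nonseparating and filled.* If $c'$ is filled too, then $\partial X$ consists of twice-punctured spheres and there is nothing to prove. Otherwise $X$ is a rational tangle. By parity no essential curve bounds a once-punctured disk. The only one that bounds an unpunctured disk is $c$, which has at least two cusps since $d>e$. This proves (a). A curve without cusps is inessential or parallel to $c'$, so (b) follows from (a).

*Case 2: $c$ and $c'$ are nonseparating and unfilled.* They cut $\partial X$ into two twice-punctured longitudinal annuli. The curve $\partial\Delta$ lies in one of these and bounds a disk there. If that disk has two punctures, then $\Delta$ has none, and exchanging the disks gives an annulus in $X-K$ from $c$ to $c'$. This contradicts $d>0$. In (b), $z$ is a core of one of the two annuli, and by parity it does not separate the two punctures. So it is parallel to $c$ or to $c'$, and these are not homotopic in $X-K$.

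*Case 3: $c$ is separating, and $c'$ is nonseparating and unfilled.* Then $X$ is a solid torus with longitude $c'$. Let $J$ be $K\cap X$, together with $D$ if $c$ is unfilled. The set $J$ is connected, and

> (∗) no meridian disk of $X$ misses $J$ and crosses $c'$ exactly once.

Indeed, such a disk would cancel the 2-handle along $c'$. The exterior of $L$ would then be a solid torus, whereas $d\ge3$.

By (∗), $\partial\Delta$ misses $c'$, so $\Delta$ cuts off a ball $B$ disjoint from $c'$. If $\partial\Delta$ crosses $D$, enlarge $B$ by a neighborhood of $D$; its frontier, which we again call $\Delta$, is now a once-punctured disk. If the original $\partial\Delta$ was essential, then either $B\supset J$, or $B$ contains $D$ and one whole strand. So $J-B$ lies in one vertical strand, say that of $q$.

If we forget the other strand, $c'$ becomes parallel to a boundary curve of the annulus $\Sigma_{y_i}$. Hence there is a meridian disk $\Gamma$ that misses the strand of $q$ and crosses $c'$ once. By parity no circle of $\Gamma\cap\Delta$ encloses the puncture of $\Delta$. Surger $\Gamma$ along unpunctured innermost and outermost subdisks of $\Delta$, always keeping the piece that crosses $c'$. We get a disk outside $B$, which contradicts (∗).

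In (b) the annulus separates $X$ and misses $J$. So one of the two annuli into which $z\cup c'$ cuts $\partial X$ misses $J$, and it is the required parallelism.

*Case 4: $c$ and $c'$ are separating.* There are no cusp curves. Close up $K\cap X$ to a knot $\kappa$ in the solid torus $X$, using arcs in the disks $D$ at the unfilled ends. Then $L$ is the union of $\kappa$ and the core of the solid torus complementary to $X$ in $S^3$. Since $d\ge4$, this link is not split and has no Hopf summand. Therefore

> (∗∗) every meridian disk of $X$ meets $\kappa$ at least twice.

We can choose the closing arcs so that $\Delta$ meets $\kappa$ at most once. Then $\Delta$ is separating, so it misses $\kappa$ and the disks $D$. By (∗∗) the ball that it cuts off does not contain $\kappa$. So $\partial\Delta$ is trivial. ∎

**Theorem 2.6.** *Every standard surface is essential.*

*Proof.* Suppose there is a compression $\Delta$. Choose it so that $\Delta\cap\mathcal F$ has the fewest arcs, and then the fewest circles. By the usual innermost disk and outermost arc surgeries, no circle or arc of $\Delta\cap\mathcal F$ cuts an unpunctured disk off $\mathcal F$. Also $\partial\Delta$ forms no unpunctured bigon with $\partial\mathcal F$ in $S$, since pushing across it would remove an arc.

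Call a curve on the boundary of a block $X$ *meridional* if it is peripheral, or parallel in $\partial X-K$ to a curve of $\partial\mathcal F$ on a short wall. By (†), a circle in $\mathcal F$ is meridional for one adjacent block exactly when it is for the other. By (†) and Lemma 2.5, a curve without cusps that cobounds an annulus in $X-K$ with a meridional curve is itself meridional.

A circle of $\Delta\cap\mathcal F$ that is innermost in $\Delta$ is not trivial in the boundary of its block. By Lemma 2.5(a) it encloses the puncture of $\Delta$ and is meridional. So the circles are nested around the puncture, and working outwards we see that all are meridional. If there are any, discard the interior of the outermost one and treat that circle as the puncture.

The $N$ arcs cut $\Delta$ into $N+1$ regions, which have $2N$ cusps in total. Indeed, an arc in an annulus or in a disk $D$ gives one cusp to each side, and an arc in a patch gives one cusp at each endpoint. Hence either some unpunctured region has at most one cusp, or the punctured region has none.

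The outer boundary $z$ of this region is therefore trivial or meridional in its block, so it can be isotoped off $\partial\mathcal F$. Since there are no bigons, it is already disjoint from $\partial\mathcal F$. Thus $N=0$ and $z=\partial\Delta$. By (†), either $z$ is trivial in $S$, or $\Delta$ is punctured and $z$ is parallel in $S$ to a puncture or to a short wall. So $\Delta$ is not a compression. ∎

## 3. Characterization of the essential surfaces

We assume that $K$ does not bound a disk. If it does, an essential surface that is also boundary-incompressible can be moved off the disk. It then consists of spheres missing $K$, because the knot group is a free product of cyclic groups. This is the degenerate case of [ER].

**Theorem 3.1.** *Let $S$ be an essential meridional surface for a nontrivial $(1,1)$-knot $K\subset M$. Then $K$ and $S$ can be isotoped so that $S$ is standard, with one exception. In the exceptional case, $M=S^1\times S^2$ and $K$ is the connected sum of the closed 2-braid with a nontrivial 2-bridge knot. Then $S$ consists of twice-punctured spheres, obtained from a standard surface with $k=2$ by tubing along $K$.*

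*Proof.* The exterior of $K$ has Heegaard genus at most two. If it were reducible, Haken's lemma [CG] would make it the connected sum of a solid torus and a closed manifold of genus one. Since $M$ is prime, $K$ would be trivial. So the exterior is irreducible.

If some sphere meets $K$ exactly once, then $K=S^1\times\{*\}\subset S^1\times S^2$ by the light bulb trick. Its exterior is a solid torus and $S$ consists of meridian disks of it, so $S$ is standard with $k=1$. Assume from now on that there is no such sphere. Fix any $(1,1)$-position of $K$; all isotopies will preserve $K$.

We use two standard observations. First, no component of $S$ lies in the ball bounded by a trivial sphere. So if a disk in $S$ and a disk meeting $S$ only in their common boundary form a trivial sphere, exchanging them is an isotopy. Second, no subarc of $K$ is parallel into $S$ by a disk with interior disjoint from $S\cup K$. Otherwise the frontier of a neighborhood of that disk would be a compression, or its boundary would lie on a trivial component.

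Each $V_j$ is a neighborhood of a point of $K$ with a 1-handle attached. So we can isotope $S$ to meet $V_0\cup V_1$ in meridian disks. Use as few as possible, and put $G=S\cap(T\times I)$. **Until 3.8, assume that $G$ has no compression in $T\times I$.**

Put $G$ in Morse position, with the punctures among the local extrema. Flatten a disk or pair of pants around each critical point, and straighten the rest by a level-preserving isotopy. Then $G$ is terraced. Choose a terraced position with the fewest terraces. No terrace is then an unpunctured annulus with one wall up and one down, since a level-preserving isotopy of the part below would remove it.

**3.2 Folds.** Let $\Delta$ be a disk with $\Delta\cap G=\partial\Delta$ and at most one puncture, and let $y$ be the core of a wall. If $\partial\Delta$ crosses $y$ exactly once, then $\Delta$ is a compression. The same holds if $y$ cuts $\partial\Delta$ into exactly two arcs, neither homotopic into $y$ in $\Sigma\times I$. For $y$ would cut a disk in $G$ bounded by $\partial\Delta$ into two halves, and one of them would have to be unpunctured.

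The basic example is a *fold*. Here two terraces share a wall $y\times[t,t']$, both contain an arc $\alpha$ with ends on $y$ that is not homotopic into $y$, and no other part of $G$ meets $\alpha\times[t,t']$. This rectangle would be a compression, so $G$ has no folds.

**Claim 3.3.** *Every wall is essential in $\Sigma$.*

*Proof.* Otherwise choose a wall $y\times[t,t']$ for which $y$ bounds a disk $\Delta\subset T$ with at most one puncture, and $\Delta$ is minimal under inclusion. No part of $G$ lies inside this wall, and each of its two end terraces either equals $\Delta$ or lies outside $\Delta$.

The core of the wall bounds a disk $\Delta'\subset G$, say on its upper side. Every sphere in $T\times I$ with at most two punctures is trivial. So the lower terrace is not $\Delta$, and replacing $\Delta'$ by a level copy of $\Delta$ is an isotopy. Slide this copy down until it merges with the lower terrace. We have lost at least one terrace, a contradiction. ∎

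**Claim 3.4.** *Every terrace has a wall going up and a wall going down.*

*Proof.* By symmetry, suppose that $Y$ is the lowest terrace with no wall going up. Lower $Y$ to the first level at which one of its walls ends. It meets nothing on the way, since a sheet in the way would have a highest terrace, with no wall going up.

If $Y$ reaches the bottom of $T\times I$, its component of $S$ is either a level torus or the boundary of a ball between two adjacent meridian disks. The first is compressible and the second is trivial.

So $Y$ reaches a terrace $P$ with which it shares a wall. Either $P$ lies outside $Y$, or $P\subset Y$. In the first case the two terraces merge, contrary to minimality. In the second, if $P$ is an unpunctured annulus, then both its walls go up to $Y$, and a spanning arc of $P$ gives a compression by 3.2. Otherwise $P$ contains an essential arc from the shared wall to itself, and $Y$ and $P$ formed a fold. ∎

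It follows that $G$ meets every level, and that each terrace is a once-punctured annulus, a twice-punctured annulus, or a pair of pants as in 2.2. Split each twice-punctured annulus into two consecutive once-punctured ones. We no longer need minimality.

Now the boundary of each terrace consists of two isotopy classes of curves, and all curves of $G$ just above and below it belong to these classes. Call a level containing no terrace *pure* if its curves are all parallel. The terraces between two consecutive pure levels then involve one pair of classes $y,y'$, where $y$ is the class at the upper level.

**Claim 3.5.** *If $y$ or $y'$ is separating, these terraces form a flight from $y$ to $y'$.*

*Proof.* They are copies of one pair of pants. A boundary curve that goes down in one terrace goes down in the next, or else the two form a fold. The copies of $y'$ go down in the first terrace, hence in all. So the lower pure level consists of copies of $y'$. The copies of $y$ must then go up in the last terrace, hence in all. ∎

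Call two once-punctured terraces *opposite* if one has $y$ up and $y'$ down, while the other has $y'$ up and $y$ down.

**Claim 3.6.** *No two consecutive terraces are opposite.*

*Proof.* Suppose two are, the first having $y$ up. If they are copies of the same annulus, they form a fold. So they are the two complementary annuli. Call such a pair a *spiral*.

Suppose the spiral is preceded by a once-punctured terrace $R$. We isotope $G$ below $R$ so that the terrace following $R$ is opposite to $R$. If the level just above the spiral is not pure, then $R$ involves the same classes $y,y'$. The two terraces of the spiral share no wall, so they can be put in either order, and one of them is opposite to $R$. If that level is pure, the two terraces merge into a horizontal copy of $\Sigma_y$. Split it again, this time along the upper curve of $R$.

Repeating this, we reach either a fold or a spiral that is not preceded by a once-punctured terrace. Such a spiral is a horizontal copy of $\Sigma_y$, lying directly below a pair of pants or below the top of $T\times I$. In the first case it forms a fold with the pair of pants. In the second, the subarc of $K$ passing through $V_0$ is parallel into $S$. Both are impossible. ∎

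So the terraces between consecutive pure levels always form a flight, and $S$ is built from a path as in 2.2.

**Claim 3.7.** *The path is admissible.*

*Proof.* Let $c,c'$ be the neighbors of $y_i$. Let $P$, at height $t$, be the last terrace above $T_i$, and let $P'$, at height $t'$, be the first one below. Both lie in $\Sigma_{y_i}$, and the region between them contains no other part of $G$.

Suppose $y_i$ is separating. If $\iota(c,c')=0$, then $P,P'$ form a fold. If $\iota(c,c')=1$, take an essential arc $\alpha\subset P$ with ends on $y_i$ that crosses $c'$ once. Consider the union of $\alpha\times[t,t']$ and the level annulus $\Sigma_{y_i}-P'$. The frontier of a neighborhood of this union is a disk. Its boundary cuts the union of $P$, $P'$ and their common wall into two pairs of pants, so by Claim 3.3 it is a compression.

Suppose $y_i$ is nonseparating. The case $e=d=0$ is excluded by Claim 3.6, and $e=2$, $d=0$ gives a fold. By the parity of $d$, two cases remain.

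- $e=d=1$, say with $c$ bounding the twice-punctured disk $D$. There is an arc $b\subset P'$ from the upper wall of $P'$ to its puncture which crosses $c$ once. Let $\alpha\subset P$ and $\alpha'\subset P'$ be the frontiers of neighborhoods of $b\cup D$ and of $b$.
- $e=d=2$. The arcs $\alpha\subset P$ and $\alpha'\subset P'$ that span the annulus $\Sigma_{y_i}$ can be chosen disjoint.

In both cases $\alpha$ and $\alpha'$ cobound a once-punctured rectangle in $\Sigma_{y_i}$. Place it at a height between $t$ and $t'$, and join it by vertical bands up to $\alpha$ and down to $\alpha'$. By 3.2 the resulting disk is a compression. ∎

Thus $S$ is standard whenever $G$ has no compression.

**3.8 The case in which $G$ has a compression $\Delta$.** Since $S$ is essential, $\partial\Delta$ bounds a disk $\Delta'\subset S$ with as many punctures as $\Delta$, and $\Delta'$ contains a meridian disk. Surgery along $\Delta$ splits a component of $S$ into the sphere $Z=\Delta\cup\Delta'$ and a surface $Z'$.

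If $Z$ were trivial, an isotopy would reduce the number of meridian disks. So $Z$ is nontrivial, and by irreducibility it has two punctures. If $Z'$ were trivial, the same argument would apply with the roles of $Z$ and $Z'$ exchanged. The new surface has no compression: one that met the tube removed by the surgery could be rerouted over a parallel copy of $\Delta'$, giving a compression for $S$. So the new surface is essential.

Repeat this, reducing the number of meridian disks by isotopy whenever possible. Each surgery preserves that number and increases the number of twice-punctured spheres meeting $V_0\cup V_1$, so the process stops. By Claims 3.3–3.7 it stops at a standard surface $S^*$, and $S$ is obtained from $S^*$ by tubing along $K$.

The last surgery produced two components of $S^*$, one of them a twice-punctured sphere, whose tubing is not trivial. By 2.3 and 2.4, all components of $S^*$ are twice-punctured spheres. The regions between distinct components are products, except for the block $X_1$ when $\sigma=0$ and $k=2$. Tubing across a product gives a trivial sphere.

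Hence $\sigma=0$, $k=2$ and $M=S^1\times S^2$, and the tube follows an arc of $K$ across $X_1\cong S^2\times I$. The tubed sphere bounds a ball containing the other arc of $K\cap X_1$, which is knotted as $L$. So $L$ is a nontrivial 2-bridge knot. Unknotting this arc makes $K\cap X_1$ a product and turns $K$ into the closed 2-braid. This is the exceptional case, and Theorem 3.1 is proved. ∎

**3.9 The exception occurs.** Choose a nonseparating curve $y$, and nonseparating curves $\mu_0,\mu_1\subset\Sigma_y$ with $d\ge3$ odd. The knot they define is the connected sum just described. The summing sphere is essential, and it separates $S^1\times S^2$. By 2.3 it is not standard, so by Proposition 4.2 it is not on the list of [ER].

## 4. Comparison with the six types of pieces

**4.1 The original construction.** In [ER] the product $T\times I$ is divided into *stretches*, in which the surface consists of parallel vertical annuli crossed by two monotone strands. Consecutive stretches are joined by a *throat*: nested pairs of pants, then nested tubes around both strands, then nested pairs of pants again. Each end is closed by meridian disks, or by nested annuli around the extremum of $K$. Cutting at the throats gives the pieces of types $\tilde{\mathcal A},\tilde{\mathcal B},\tilde{\mathcal C}$. A single stretch gives $\tilde{\mathcal D},\tilde{\mathcal E}$ or $\tilde{\mathcal F}$.

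When the strands are straightened, each crossing becomes a once-punctured terrace, and a throat becomes two flights through a separating vertex. Nested annuli around an extremum are isotopic to meridian disks followed by two such flights, so we count them as a throat too. The conditions of [ER] then read as follows; the brackets give their numbers there.

- **(E1)** The slopes on the two sides of a throat meet at least twice [2.8.1, and the hypotheses on the annuli].
- **(E2)** No monotone subarc between consecutive crossings is parallel into the surface [2.2.1(3)].
- **(E3)** Let $x$ be the crossing nearest to a throat. Consider the solid torus inside the innermost sheet, between the throat and the level of $x$. It has no meridian disk missing $K$ whose boundary is one arc on the surface and one arc in that level [2.2.1(1), 2.3.1(4)].
- **(E4)** The other strand cannot be slid so as to cross the same annulus at the level of $x$ [2.2.1(2), 2.3.1(5)].
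- **(E5)** If a stretch between two throats has no crossing, the closed-up strands have wrapping number at least two inside the innermost sheet [2.2.1(6), 2.3.1(6)].
- **(E6)** At an end closed by meridian disks, the subarc containing the extremum joins different disks, or opposite sides of one disk [2.4.1(4), 2.7.1(2)].

**Proposition 4.2.** *A surface satisfying (E1)–(E6) is standard. Conversely, a standard surface given by Theorem 3.1 can be positioned to satisfy (E1)–(E5), and also (E6) if $m\ge2$.*

*Proof.* Assume (E1)–(E6). Apply the proof of Claim 3.6 to an opposite pair in a stretch. Its isotopies stay within the stretch and below its first crossing. It ends with a fold between once-punctured terraces, which violates (E2), or with a spiral at the top of the stretch, which violates (E4) or (E6). So there are no consecutive opposite terraces. The surface therefore comes from a path, and (A2) holds when $e=0$.

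Condition (E1) is (A1). If $e=d=1$, a spanning arc of the pair of pants crosses the other curve once, and the vertical disk over it violates (E3). If $e=2$ and $d\le2$, the last disk of Claim 3.7, or a vertical disk when $d=0$, violates (E5). So the path is admissible.

Conversely, let $S$ be given by Theorem 3.1. The two annuli available in a first flight of the first kind give once-punctured disks that cobound a ball with an unknotted arc, so the choice between them does not affect the isotopy class of $S$. If $m\ge2$, use both, and do the same at the bottom. This gives (E6) without changing the number of meridian disks.

Conditions (E1), (E3) and (E5) are (A1), (∗) and (∗∗). Condition (E2) holds because $S$ is essential. A failure of (E4) would give a spiral next to a throat, hence a fold and a compression for $G$. By 3.8 this can happen only for a union of spheres in $S^1\times S^2$, and by 2.3 those have no throats. ∎

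**4.3 Conclusion.** Theorems 2.6 and 3.1, with Proposition 4.2, give Theorems 2.8.2 and 3.1 of [ER], subject to two corrections in $S^1\times S^2$. The first is the family of 3.9. The second is that (E6) cannot be required when $S$ is a single nonseparating sphere. To see this, take the path $\mu_0,y,\mu_1$ of 3.9, but with $d>0$ even, and let $m=1$. The sphere is essential by Theorem 2.6, yet each of the two subarcs of $K$ returns to the side of the sphere from which it started. In this case admissibility is the correct condition.

## References

[BZ] G. Burde and H. Zieschang, *Knots*, de Gruyter, 1985.

[CG] A. Casson and C. McA. Gordon, Reducing Heegaard splittings, *Topology Appl.* 27 (1987), 275–283.

[E1] M. Eudave-Muñoz, Incompressible surfaces in tunnel number one knot complements, *Topology Appl.* 98 (1999), 167–189.

[E2] M. Eudave-Muñoz, Incompressible surfaces and $(1,1)$-knots, arXiv:math/0201121.

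[ER] M. Eudave-Muñoz and E. Ramírez-Losada, Meridional surfaces and $(1,1)$-knots, *Trans. Amer. Math. Soc.* 361 (2009), 671–696; arXiv:math/0608205.

[FO] W. Floyd and U. Oertel, Incompressible surfaces via branched surfaces, *Topology* 23 (1984), 117–125.

[GR] C. McA. Gordon and A. Reid, Tangle decompositions of tunnel number one knots and links, *J. Knot Theory Ramifications* 4 (1995), 389–409.

[HT] A. Hatcher and W. Thurston, Incompressible surfaces in 2-bridge knot complements, *Invent. Math.* 79 (1985), 225–246.

[LN] Q. Lyu and Z. Nie, L-space surgeries on $(1,1)$-knots in $S^1\times S^2$, arXiv:2608.30925.

[MS] K. Morimoto and M. Sakuma, On unknotting tunnels for knots, *Math. Ann.* 289 (1991), 143–167.

[Sa] T. Saito, Genus one 1-bridge knots as viewed from the curve complex, *Osaka J. Math.* 41 (2004), 427–454.

[Sc] H. Schubert, Knoten mit zwei Brücken, *Math. Z.* 65 (1956), 133–170.
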